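\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\def\A{\mathcal A}\def\B{\mathcal B}\def\T{\mathcal T}\def\P{\mathcal P}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\Mst{\mathcal M_{\rm st}}\def\Mss{\mathcal M_{\rm ss}}
\def\Hom{\operatorname{Hom}}\def\Ext{\operatorname{Ext}}
\def\ext{\operatorname{ext}}\def\rk{\operatorname{rk}}
\def\Pres{\operatorname{Pres}}\def\Gr{\operatorname{Gr}}
\def\ch{\operatorname{ch}}\def\coh{\operatorname{coh}}
\def\al{\alpha}\def\th{\theta}\def\ep{\epsilon}\def\om{\omega}
\def\ge{\geqslant}\def\le{\leqslant}\def\ra{\rightarrow}
\def\modA{\text{\rm mod-}A}
\begin{document}

\title{Slopes of stable modules:\\ continued fractions and growth gaps}
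\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be any finite-dimensional $\C$-algebra and $\mu$ an integral slope
function on $\modA$. We prove that the slopes of $\mu$-stable modules
either have {\it continued fractions of bounded length}, or include
{\it every rational number in an interval}. The same dichotomy holds for
every Bridgeland stability condition with integral central charge on a
smooth projective variety.

More precisely, there are three possibilities. In the first two, all moduli
spaces of stable modules have dimension at most one, and the number of
one-parameter families of stable modules of size at most $R$ is respectively
$O(R(\log R)^s)$ or comparable to $R^2$. In the third, the cohomology of the
moduli spaces grows at least exponentially in $R$. These are analogues, for
arbitrary algebras, of theorems of Aulicino and Masur on flat surfaces and
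of the exponential growth known for wild quivers.
\end{abstract}

\section{Introduction}
\label{s1}

Given an abelian category $\A$ and a stability condition $\mu$, Joyce
\cite{Joyc} defines invariants $I_{\rm ss}^\al(\mu)$ counting the
$\mu$-semistable objects in a class $\al$, and finds how they change with
$\mu$. He computes them for quivers without relations and for curves, where
$\Ext^i=0$ for $i>1$. His theory also covers $\A=\modA$ for an arbitrary
finite-dimensional algebra $A$. There the higher $\Ext$ groups destroy the
multiplicative identities behind these computations, a difficulty raised in
\cite[Problem 7.3]{Joyc}.

We study two questions about a single stability condition on such a
category. For which slopes are the invariants nonzero? And how fast do the
moduli spaces grow? Three kinds of behaviour are familiar. For the Kronecker
quiver the slopes are $\frac{n}{2n+1}$, $\frac12$ and $\frac{n+1}{2n+1}$.
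On an elliptic curve there is a one-parameter family of stable bundles of
every rational slope \cite{Atiy}. For the Kronecker quiver with three arrows
the slopes are dense in an interval and the Betti numbers grow exponentially
\cite{GLMMN,GrPa,Weis}. We shall show that every $(A,\mu)$ resembles one of
these three.

Fix a finite-dimensional $\C$-algebra $A$, put $\A=\modA$, and let $K(\A)$
be its Grothendieck group. Let $c,r:K(\A)\ra\Z$ be homomorphisms with
$r(X)>0$ for every module $X\ne0$. We call $\mu=c/r$ an {\it integral slope
function}, and measure the size of a module by $r$. Write $\Mst^\al$ for the
moduli variety of $\mu$-stable modules in class $\al$, and set
\begin{align*}
\Sigma&=\{\mu(X):\text{$X$ is $\mu$-stable}\}\subset\Q,\\
\gamma(R)&=\textstyle\sum_{r(\al)\le R}
\#\{\text{one-dimensional irreducible components of $\Mst^\al$}\},\\
b(R)&=\textstyle\sum_{r(\al)\le R}\,\sum_{i>0}\dim H^{2i}(\Mst^\al;\Q).
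\end{align*}
If Joyce's invariants are formed with virtual Poincar\'e polynomials, then
$\Sigma$ is exactly the set of $\mu(\al)$ with $I_{\rm ss}^\al(\mu)\ne0$.
The {\it length} of $x\in\Q$ is the least $s$ such that $x$ is a continued
fraction $[a_0;a_1,\ldots,a_s]$ with $a_i\in\Z$ and $a_1,\ldots,a_s\ge1$.

\begin{thm}
For every finite-dimensional $\C$-algebra $A$ and every integral slope
function $\mu$, exactly one of the following holds.
\begin{itemize}
\item[{\rm(I)}] All\/ $\Mst^\al$ have dimension at most one, and there is an
$s$ such that every element of\/ $\Sigma$ has length at most $s$. Both
$\gamma(R)$ and the number of slopes of stable modules with $r\le R$ are
$O(R(\log R)^s)$.
\item[{\rm(II)}] All\/ $\Mst^\al$ have dimension at most one, and there are a
nonempty open interval $J$ and a constant $C$ such that for every fraction
$p/q\in J$ there is a curve of stable modules with slope $p/q$ and
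$r\le Cq$. For large $R$ the ratio $\gamma(R)/R^2$ lies between two positive
constants.
\item[{\rm(III)}] The dimensions of the $\Mst^\al$ are unbounded, $\Sigma$
contains all rationals in a nonempty open interval, and there is $\kappa>0$
with $b(R)\ge e^{\kappa R}$ for all large $R$.
\end{itemize}
In particular, $b(R)$ is either $O(R^2)$ or at least exponential.
\label{main}
\end{thm}

Nothing is assumed about the global dimension or representation type of $A$.
The statement about slopes extends to the triangulated setting of
\cite[\S7]{Joyc}.

\begin{cor}
Let $P$ be a smooth complex projective variety, and take any Bridgeland
stability condition on $D^b(\coh(P))$ whose central charge $Z$ has values in
$\Z[i]$. Then the finite slopes $-\operatorname{Re}Z/\operatorname{Im}Z$ of
semistable objects either have bounded length, or include all rationals in a
nonempty open interval.
\label{maincor}
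\end{cor}

The closest earlier results concern special categories. For categories built
from surfaces, stable objects correspond to saddle connections and cylinders
of a flat metric \cite{BrSm}. Masur \cite{Masu1,Masu2} proved quadratic upper
and lower bounds for cylinders on flat surfaces of finite area. Aulicino
\cite{Auli} proved that in the presence of a pole of order at least two, the
set of saddle directions has finite Cantor--Bendixson rank. Cases (II) and
(I) are algebraic counterparts of these results. Indeed, in case (I) the
closure of $\Sigma$ consists of rationals, and passing to the derived set
lowers the maximal length.

Dimitrov, Haiden, Katzarkov and Kontsevich \cite{DHKK} showed that wild
acyclic quivers have stability conditions whose phases are dense in an arc.
For general $A$, the existence of infinite families of bricks or stable
modules is related to general presentations by Pfeifer \cite{Pfei} and by
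Mousavand and Paquette \cite{MoPa}. A tame--wild dichotomy for bricks is
conjectured in \cite{BoDr}, where it is attributed to Ringel. Our concern is
instead the distribution and growth of the stable modules for one fixed
$\mu$.

The proof uses an asymptotic version $\ep(\th,\eta)$ of the $E$-invariant of
Derksen and Fei \cite{DeFe}. It is convex in each variable, and we show that
it takes {\it integer values} on integer weights. Restrict it to the line of
weights $\th_x=c-xr$. If it vanishes on the diagonal, it gives a monotone
function of intervals which is integral on Farey intervals. This function
must either drop every two steps along a continued fraction, or be constant
throughout an interval. These alternatives are cases (I) and (II). If $\ep$
does not vanish on the diagonal, we find arbitrarily large stable modules of
one slope, and use them to map large Grassmannians into the moduli spaces.

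The result has three limitations. It needs $c,r$ to be integral, it does not
bound the number of isolated stable modules of a given slope, and we do not
know whether case (II) actually occurs for a finite-dimensional algebra.

Section \ref{s2} fixes notation and states the two results we quote about
general presentations and matrices, and \S\ref{s3} constructs $\ep$.
Sections \ref{s4} and \ref{s5} treat the cases in which $\ep$ does and does
not vanish on the diagonal. We assemble the proofs in \S\ref{s6}, and list
open questions in \S\ref{s7}.

\section{Background material}
\label{s2}

Modules are finite-dimensional. We write $\hom,\ext^1$ for the dimensions of
$\Hom,\Ext^1$. A {\it general} point of an irreducible variety is one in a
suitable dense open set, and a {\it very general} point is one in a
countable intersection of such sets.

\subsection{Slope stability}

A module $X\ne0$ is {\it semistable} if $\mu(X')\le\mu(X)$ for all
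submodules $0\ne X'\ne X$, and {\it stable} if these inequalities are
strict. Each module has a Harder--Narasimhan filtration. The semistable
modules of a given slope, together with $0$, form an abelian category of
finite length whose simple objects are the stable modules. All slopes lie in
a bounded interval. If $\mu(X)=p/q$ in lowest terms then $q$ divides $r(X)$.

A {\it weight} is a homomorphism $\th:K(\A)\ra\Z$. Rational and real weights
are defined similarly. For $x\in\R$ put $\th_x=c-xr$, so that $\th_x(X)$ has
the sign of $\mu(X)-x$. Each weight can be written uniquely as
\[
\th(X)=\hom(P_\th^+,X)-\hom(P_\th^-,X),
\]
where $P_\th^\pm$ are projective modules with no common summand.

King \cite{King} constructs a projective moduli variety $\Mss^\al$ of
semistable modules, containing $\Mst^\al$ as an open subset. If modules in
class $\al$ have dimension $N$, then the variety of stable module structures
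on $\C^N$ in class $\al$ is a principal $\mathrm{PGL}_N$-bundle over
$\Mst^\al$. Let $\mu(\al)=p/q$ and $\th=qc-pr$, and let $\T$ be a family of
semistable modules in class $\al$. Then a positive power of the line bundle
\begin{equation}
L_\th(\T)=\det\Hom(P_\th^-,\T)\otimes\det\Hom(P_\th^+,\T)^{-1}
\label{eqL}
\end{equation}
is the pullback of an ample line bundle on $\Mss^\al$.

\subsection{Presentations}

The following notions come from \cite{DeFe}.

\begin{dfn}
A {\it presentation} is a morphism $U:P_1\ra P_0$ of projective modules. Its
{\it weight} is $\th=\hom(P_0,-)-\hom(P_1,-)$, and its cokernel is written
$M_U$. For a module $X$, let $\hom(U,X)$ and $e(U,X)$ be the dimensions of
the kernel and cokernel of
\[
U(X):\Hom(P_0,X)\longrightarrow\Hom(P_1,X).
\]
Then $\hom(U,X)=\hom(M_U,X)$, and
\begin{equation}
\hom(U,X)-e(U,X)=\th(X),\qquad
e(U,X)\ge e(U,Y)\quad\text{if $X\twoheadrightarrow Y$.}
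\label{eqbasic}
\end{equation}
Let $\nu$ be the Nakayama functor and $N_U=\ker(\nu P_1\ra\nu P_0)$. Since
$\Hom(P_i,X)^*\cong\Hom(X,\nu P_i)$, we have $e(U,X)=\hom(X,N_U)$. For two
presentations define
\begin{equation}
E(U,V)=e(U,M_V)=\hom(V,N_U).
\label{eqE}
\end{equation}
Let $E(\th,\eta)$ be the minimum of $E(U,V)$ over all $U$ of weight $\th$
and $V$ of weight $\eta$.
\end{dfn}

The numbers $\hom(U,X)$, $e(U,X)$ and $E(U,V)$ are additive in direct sums
and upper semicontinuous. Put $\Pres(\th)=\Hom(P_\th^-,P_\th^+)$. For any
$P_0,P_1$ giving weight $\th$, a general map $P_1\ra P_0$ is the direct sum
of an isomorphism and an element of $\Pres(\th)$. So $E(\th,\eta)$ is
attained at general points of $\Pres(\th)\times\Pres(\eta)$. It follows that
$E$ is subadditive in each variable.

For a module $X$ and a real weight $\th$, define
\[
h_X(\th)=\max\{-\th(Y):\text{$Y$ is a quotient of $X$}\}\ge0.
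\]
By \eqref{eqbasic}, $e(U,X)\ge l\,h_X(\th)$ whenever $U$ has weight $l\th$.
The first result we quote says that this bound is attained. It is proved by
Fei \cite{Fei}; see also Asai and Iyama \cite{AsIy}, and Crawley-Boevey
\cite{Craw} for quivers.

\begin{thm}
For each module $X$ and weight $\th$ there exist $l\ge1$ and a presentation
$U$ of weight $l\th$ with $e(U,X)=l\,h_X(\th)$. In particular, if\/ $\th\le0$
on all submodules of $X$, then $\hom(U,X)=0$.
\label{fei}
\end{thm}

The second is the {\it regularity lemma} of Ivanyos, Qiao and Subrahmanyam
\cite{IQS}.

\begin{thm}
Let $\mathcal L$ be a vector space of complex matrices of a fixed size, and
let $k\ge1$. Then the maximal rank of a matrix in
$\mathcal L\otimes\mathrm{Mat}_{k\times k}(\C)$ is divisible by $k$.
\label{reg}
\end{thm}

\section{An integral pairing on weights}
\label{s3}

\subsection{Definition and main properties}

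\begin{dfn}
For weights $\th,\eta$ define
\begin{equation}
\ep(\th,\eta)=\inf_{k,l\ge1}\frac{E(l\th,k\eta)}{kl}
=\lim_{k,l\ra\infty}\frac{E(l\th,k\eta)}{kl}.
\label{eqep}
\end{equation}
The limit exists and equals the infimum by subadditivity in $k$ and in $l$.
The function $\ep$ is positively homogeneous and subadditive in each
variable, and $0\le\ep(\th,\eta)\le\hom(P_\th^-,P_\eta^+)$, which is
$O(|\th|\,|\eta|)$. So it extends to a continuous function of two real
weights, convex in each. For $x\in\R$ put
\[
\om(x)=\ep(\th_x,\th_x).
\]
\end{dfn}

Theorem \ref{fei} shows that for any presentation $V$ of weight $k\eta$ and
any rational weight $\th$,
\begin{equation}
k\,\ep(\th,\eta)\le h_{M_V}(\th).
\label{eqh}
\end{equation}

\begin{thm}
If\/ $\th,\eta$ are weights then $\ep(\th,\eta)$ is an integer, and
$E(l\th,k\eta)=kl\,\ep(\th,\eta)$ for all sufficiently large coprime $k,l$.
\label{int}
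\end{thm}

\begin{prop}
Let $V\in\Pres(k\eta)$ be very general, with $M_V\ne0$, and let $Y$ be the
Harder--Narasimhan factor of $M_V$ of least slope. Then $[Y]\in k\,K(\A)$.
\label{div}
\end{prop}

\begin{prop}
Let $x<y$ be rational, and suppose there is a semistable module with slope
in $(x,y)$. Then $\ep(\th_y,\th_x)>0$.
\label{detect}
\end{prop}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{int}]
We have $\Pres(l\th)=\Pres(\th)\otimes\mathrm{Mat}_{l\times l}(\C)$. Fix a
module $X$, and apply Theorem \ref{reg} to the space of maps $U(X)$ for
$U\in\Pres(\th)$. It shows that $\hom(U,X)$ and $e(U,X)$ are divisible by
$l$ for general $U\in\Pres(l\th)$.

Now take $U,V$ attaining $E(l\th,k\eta)$. Then $U$ minimizes $e(-,M_V)$ and
$V$ minimizes $\hom(-,N_U)$. So the two expressions in \eqref{eqE} show that
$E(l\th,k\eta)$ is divisible by both $l$ and $k$. For coprime $k,l$ the
ratio in \eqref{eqep} is therefore an integer. As these integers converge,
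they are eventually equal to their limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{div}]
As $V$ is very general, for every $\th$ and $l$ the minimum of $e(U,M_V)$
over $U$ of weight $l\th$ is $E(l\th,k\eta)$. Theorem \ref{fei} and
subadditivity give $h_{M_V}(\th)=\lim_{l\ra\infty}E(l\th,k\eta)/l$. Taking
$l$ coprime to $k$ shows that $h_{M_V}(\th)\in k\Z$ for every weight $\th$.

Choose a rational $y>\mu(Y)$ smaller than the other Harder--Narasimhan
slopes of $M_V$, and let $\th$ be a positive integral multiple of $\th_y$.
Then $Y$ is the unique quotient of $M_V$ maximizing $-\th$. Quotients of
$M_V$ lie in finitely many classes. So for any weight $\xi$ and large
$n\in\Z$ we have
\[
\xi(Y)=h_{M_V}(n\th)-h_{M_V}(n\th+\xi)\in k\Z.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{detect}]
Let $X$ be the semistable module, and suppose $\ep(\th_y,\th_x)=0$. By
Theorem \ref{int} there are $U,V$ with $E(U,V)=0$, whose weights are
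positive multiples of $\th_y,\th_x$. Since $\th_x(X)>0$ there is a nonzero
map $M_V\ra X$. Its image $Y$ has $e(U,Y)=0$, so $\th_y(Y)\ge0$ by
\eqref{eqbasic}. Then $\mu(Y)\ge y>\mu(X)$, which contradicts semistability.
\end{proof}

\section{The case $\om=0$}
\label{s4}

\subsection{Main results}

\begin{thm}
Suppose $\om(x)=0$ for all $x\in\R$. Then either the elements of\/ $\Sigma$
have bounded length, or there are a closed interval $J$ of positive length
and an integer $a>0$ such that
\begin{equation}
\ep(\th_y,\th_x)=a\,(y-x)\quad\text{for all $x\le y$ in $J$.}
\label{eqarea}
\end{equation}
\label{cf}
\end{thm}

One may think of $a$ as the area of a square-tiled surface. The next theorem
supplies the analogues of its cylinders. By a {\it curve of slope} $x$ we
mean an irreducible closed curve in some $\Mst^\al$ with $\mu(\al)=x$. We do
not assume it is a component.

\begin{thm}
There is a constant $C$, depending only on $A,c,r$, such that the following
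hold for every $x=p/q$ in lowest terms with $\om(x)=0$.
\begin{itemize}
\item[{\rm(a)}] If\/ $\Gamma_i\subseteq\Mst^{\al_i}$, $i=1,\ldots,m$, are
distinct curves of slope $x$, then $\sum_ir(\al_i)\le Cq$. Hence there are
at most $C$ curves of slope $x$, and $\dim\Mst^\al\le1$ whenever
$\mu(\al)=x$.
\item[{\rm(b)}] If $\ep(\th_y,\th_x)>0$ for all $y>x$ close to $x$, then
there is a curve of slope $x$.
\end{itemize}
\label{curves}
\end{thm}

\subsection{Proof of Theorem \ref{cf}}

For a closed interval $J=[x,y]$ with $x<y$, define
\[
\psi(J)=\frac{\ep(\th_y,\th_x)}{y-x}.
\]
The numerator is convex in $x$ and in $y$, and vanishes when $x=y$. Hence
$J'\subseteq J$ implies $\psi(J')\le\psi(J)$.

Call $J=[p/q,p'/q']$ a {\it Farey interval} if $q,q'>0$ and $p'q-pq'=1$. Its
length is $1/qq'$, so by Theorem \ref{int}
\begin{equation}
\psi(J)=\ep(q'c-p'r,\;qc-pr)\in\Z.
\label{eqfarey}
\end{equation}

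\begin{lem}
If $J'$ lies in the interior of $J$ and $\psi(J')=\psi(J)=a$, then
\eqref{eqarea} holds.
\label{rigid}
\end{lem}

\begin{proof}
Write $J=[x_1,x_2]$ and $J'=[y_1,y_2]$. On the triangle
$x_1\le u\le v\le x_2$ consider
\[
g(u,v)=a(v-u)-\ep(\th_v,\th_u).
\]
This is concave in each variable. As $\psi$ is monotone, $g\ge0$, and
$g(u,v)=0$ whenever $[u,v]\supseteq J'$.

A nonnegative concave function on an interval which vanishes at an interior
point is identically zero. For $u\le y_1$, the function $g(u,-)$ on
$[u,x_2]$ vanishes at the interior point $y_2$. So $g(u,v)=0$ whenever
$u\le y_1$. For $v>y_1$, the function $g(-,v)$ on $[x_1,v]$ now vanishes at
the interior point $y_1$. So $g=0$ everywhere.
\end{proof}

Suppose the second alternative of Theorem \ref{cf} fails. Then by
\eqref{eqfarey} and Lemma \ref{rigid}, if $J,J'$ are Farey intervals with
$J'$ in the interior of $J$ and $\psi(J)>0$, we have
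\begin{equation}
\psi(J')\le\psi(J)-1.
\label{eqdrop}
\end{equation}
Choose an integer $L$ with $\Sigma\subset(-L,L)$. Let $x\in\Sigma$ have
length $s\ge2$ and convergents $x_0,x_1,\ldots,x_s=x$. For $0\le j\le s-2$
let $J_j$ be the closed interval between $x_j$ and $x_{j+1}$. It is a Farey
interval in $[-L,L]$ with $x$ in its interior, so $\psi(J_j)\ge1$ by
Proposition \ref{detect}. Also $J_{j+2}$ lies in the interior of $J_j$. By
\eqref{eqdrop}, the numbers $\psi(J_0),\psi(J_2),\ldots$ form a strictly
decreasing sequence of $\lfloor s/2\rfloor$ positive integers. Therefore
\[
s\le2\,\psi([-L,L])+1,
\]
which proves the theorem.

\subsection{Proof of Theorem \ref{curves}}

Put $\th=qc-pr$. By Theorem \ref{int} and subadditivity there is $k\ge1$
with $E(k\th,k\th)=0$. We first establish two properties of a general
$V\in\Pres(k\th)$.
\begin{itemize}
\item[(i)] Every nonzero quotient of $M_V$ has slope at least $x$.
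\item[(ii)] For any given semistable module $T$ of slope $x$, a general $V$
has $\hom(V,T)=0$.
\end{itemize}
For (i), choose $U\in\Pres(k\th)$ with $E(U,V)=0$ and use \eqref{eqbasic}.
For (ii) we may assume $T$ is stable. If $\hom(V,T)\ne0$ then $T$ is a
quotient of $M_V$ by (i), so $\hom(U,T)=e(U,T)=0$. Thus at least one of
$U,V$ has no maps to $T$, and (ii) follows by semicontinuity.

We can now prove (b). If all Harder--Narasimhan slopes of $M_V$ exceeded
$x$, then $h_{M_V}(\th_y)=0$ for rational $y>x$ close to $x$. By \eqref{eqh}
this contradicts the hypothesis. So by (i), for general $V$ the module $M_V$
has a stable quotient of slope $x$, whose size is at most $k\,r(P_\th^+)$.
By (ii) these quotients cannot all belong to a finite list. Hence some
$\Mst^\al$ with $\mu(\al)=x$ is infinite, and so contains a curve.

For (a), let $D_i$ be the smooth projective model of $\Gamma_i$. By Tsen's
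theorem the $\mathrm{PGL}_N$-bundle over $\Mst^{\al_i}$ is trivial at the
generic point of $\Gamma_i$. This gives a family $\T_i$ of stable modules
over a dense open subset of $D_i$, whose classifying map is birational onto
$\Gamma_i$.

We extend $\T_i$ to a family of semistable modules over $D_i$ by Langton's
method \cite{Lang}. Fix $V$ with $V(\T_i)$ generically invertible, and at a
missing point choose any $A$-invariant lattice. If its special fibre has a
quotient $Y$ with $\th(Y)<0$, replace the lattice by the kernel of its map
to $Y$. This changes the length of the cokernel of $V(\T_i)$ at that point
by $k\th(Y)<0$. So the process stops, with a semistable special fibre.

The line bundle $L_\th(\T_i)$ of \eqref{eqL} has positive degree, as
$D_i\ra\Mss^{\al_i}$ is not constant. For general $V$, the determinant of
$V(\T_i)$ is a nonzero section of $L_\th(\T_i)^k$. It therefore has at least
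$k$ zeros, counted with multiplicity.

Write $T_z$ for the fibre at $z\in\coprod_iD_i$, and $t$ for a local
parameter there. For all but finitely many $z$, the module $T_z$ is stable,
is not isomorphic to the fibre at any other point, and its self-extension
$\T_i/t^2\T_i$ does not split. By (ii) we may choose $V$, satisfying (i), so
that all the zeros are points of this kind.

At a zero $z$ of order $n$, put $V(\T_i)$ in Smith normal form, with
non-unit entries $t^{n_1},\ldots,t^{n_u}$, so that $\sum_jn_j=n$. The
corresponding basis vectors of the source define homomorphisms
$M_V\ra\T_i/t^{n_j}\T_i$ whose reductions in $\Hom(M_V,T_z)$ are linearly
independent. Collecting these over all zeros on all the $D_i$ gives
\[
\pi:M_V\longrightarrow K=\textstyle\bigoplus_{z,j}\T_i/t^{n_j}\T_i,
\qquad r(K)\ge k\sum_ir(\al_i).
\]

We claim $\pi$ is surjective. By (i) its image is a subobject of $K$ in the
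abelian category of semistable modules of slope $x$. In this category
$\T_i/t^n\T_i$ has all composition factors $T_z$, and its only maps to $T_z$
are multiples of the projection. Indeed, by induction on $n$ applied to
$t\T_i/t^n\T_i$, any such map kills $t^2\T_i$. It then kills $t\T_i$,
because $\T_i/t^2\T_i$ does not split. So the largest semisimple quotient of
$K$ is $\bigoplus_{z,j}T_z$. The image of $\pi$ maps onto this quotient,
since the $T_z$ are distinct simple objects and the maps to each are
linearly independent. The claim follows.

Thus $k\sum_ir(\al_i)\le r(M_V)\le k\,r(P_\th^+)$. If $m\ge1$ then $x$ lies
in the bounded set $\Sigma$, so $r(P_\th^+)\le Cq$ for a constant $C$
independent of $x$. Finally $r(\al_i)\ge q$ gives $m\le C$. A variety of
dimension at least two contains infinitely many curves, so
$\dim\Mst^\al\le1$. This proves (a).

\section{The case $\om\ne0$}
\label{s5}

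\subsection{Main results}

\begin{dfn}
A {\it star} consists of a stable module $T$ and infinitely many pairwise
nonisomorphic stable modules $T_1,T_2,\ldots$ in the class of $T$, such that
$\Ext^1(T_i,T)\ne0$ for all $i$.
\end{dfn}

\begin{thm}
Let $x\in\Q$ with $\om(x)>0$. Then $x\in\Sigma$. Also, for some $x'<x$ there
are stable modules of slope $x'$ with $r$ arbitrarily large.
\label{large}
\end{thm}

\begin{thm}
If there are stable modules of one slope with $r$ arbitrarily large, then
there is a star.
\label{star}
\end{thm}

\begin{thm}
If there is a star, then the dimensions of the $\Mst^\al$ are unbounded, and
there is $\kappa>0$ with $b(R)\ge e^{\kappa R}$ for all large $R$.
\label{expo}
\end{thm}

In the proofs we treat the stable modules of a fixed slope as the points of
a curve, and perform Hecke modifications at them, as Narasimhan and Ramanan
\cite{NaRa} do for vector bundles.

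\subsection{The heart attached to a rational slope}

The central charge $Z=-c+ir$ defines a Bridgeland stability condition
\cite{Brid} on $D^b(\A)$, whose (semi)stable objects are the shifts of
(semi)stable modules. Write $\P$ for its slicing. Fix $x=p/q$, let
$\phi\in(0,1)$ be the corresponding phase, and put $\th=qc-pr$.

Let $\B=\P((\phi-1,\phi])$. This is the heart of a bounded t-structure. Each
object of $\B$ has a subobject which is a module with Harder--Narasimhan
slopes at most $x$, and the quotient is $X[-1]$ for a module $X$ with
Harder--Narasimhan slopes greater than $x$. So $\rk=-\th$ is an additive
function on $\B$ with nonnegative integer values.

Call objects of rank zero {\it torsion}. The nonzero torsion objects are the
semistable modules of slope $x$. The stable modules of slope $x$ are simple
in $\B$, and we call them {\it points}. Each object of $\B$ has a largest
torsion subobject, given by its Harder--Narasimhan filtration.

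\begin{dfn}
An object $F\in\B$ is {\it critical} if $\rk F>0$ and every nonzero
subobject of $F$ has rank $\rk F$.
\end{dfn}

\begin{lem}
\begin{itemize}
\item[{\rm(a)}] A critical object $F$ is stable. So $F$ is a stable module
if $r(F)>0$, and $F[1]$ is a stable module otherwise.
\item[{\rm(b)}] Nonzero subobjects of critical objects are critical, and
nonzero maps between critical objects are injective. If
$0\ra F\ra F'\ra T\ra0$ is a nonsplit extension with $F$ critical and $T$ a
point, then $F'$ is critical.
\item[{\rm(c)}] There are critical objects $F_1,\ldots,F_m$ such that
$\sum_i\hom(F_i,T)\ge\dim T$ for all but finitely many points $T$.
\end{itemize}
\label{crit}
\end{lem}

\begin{proof}
Every nonzero proper quotient of $F$ is torsion, and so has larger phase
than $F$. This gives (a).

The first claim of (b) is clear. A map between critical objects with nonzero
kernel has torsion image, and so is zero. A nonzero subobject of $F'$ meets
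$F$, since otherwise it would split the extension. So it has rank $\rk F'$.

For (c), if $G\ne0$ has no nonzero torsion subobject, then a nonzero
subobject of $G$ of least rank is critical. By induction on rank, every
object of $\B$ therefore has a finite filtration with torsion or critical
factors. Apply this to the largest quotient $G$ of the free module $A$ whose
Harder--Narasimhan slopes are at most $x$. For a point $T$ we have
$\hom(G,T)=\hom(A,T)=\dim T$. The torsion factors of $G$ map nontrivially to
only finitely many points, so the critical factors satisfy (c).
\end{proof}

\subsection{Proof of Theorem \ref{large}}

Suppose first that $x\notin\Sigma$. Then every nonzero object of $\B$ has
positive rank, so $\B$ has finite length. It has finitely many simple
objects, since their classes form a basis of $K(\B)\cong K(\A)$. Each is
either a module with Harder--Narasimhan slopes less than $x$, or $X[-1]$ for
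a module $X$.

By Theorem \ref{fei} there is a presentation $V$ of weight $k\th$ with
$\hom(V,S)=0$ for all simple objects $S$ of the first kind. Regard $V$ as a
complex in degrees $-1,0$. Then it also has no maps to objects $X[-1]$, and
hence none to any object of $\B$. In particular $M_V$ has no semistable
quotient of slope less than $x$, so $h_{M_V}(\th)=0$. Now \eqref{eqh} gives
$\om(x)=0$, a contradiction. Thus $x\in\Sigma$.

The second part needs a uniform version of Theorem \ref{fei}.

\begin{lem}
For each $R$ there is $k\ge1$ such that, for general $V\in\Pres(k\th)$, the
module $M_V$ has no nonzero quotient $Y$ with $r(Y)\le R$ and $\mu(Y)<x$.
\label{unif}
\end{lem}

\begin{proof}
Having such a quotient is a closed condition on a presentation with fixed
terms $P_1\ra P_0$, because the quotients of $P_0$ in a given class form a
projective variety. So it is enough to find one presentation $V$, of weight
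a positive integer multiple of $\th$, with $\hom(V,X)=0$ for all stable $X$
such that $r(X)\le R$ and $\mu(X)<x$.

These $X$ are parametrized by a variety $S$, of dimension $d$ say, and their
slopes are at most some rational $y<x$. By Theorem \ref{fei} and
quasicompactness of $S$, there is $l\ge1$ such that for each $X\in S$ a
general $U\in\Pres(l\th_y)$ has $\hom(U,X)=0$. We may assume that $l/q$ and
$ly$ are integers.

Take general $U_1,\ldots,U_m\in\Pres(l\th_y)$. For fixed $X$, the condition
that $\hom(U_i,X)\ne0$ for $d+1$ specified indices $i$ has codimension at
least $d+1$. Since $\dim S=d$, every $X\in S$ has $\hom(U_i,X)\ne0$ for at
most $d$ indices. Put $U=\bigoplus_iU_i:P_1\ra P_0$. Then $\hom(U,X)$ is
bounded independently of $X$ and $m$. So the variety
\[
S'=\{(X,[f]):X\in S,\ 0\ne f\in\Hom(M_U,X)\}
\]
has dimension bounded independently of $m$.

Let $P=P_r^+$. Since $r$ is positive on simple modules, $P$ is a projective
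generator and $P_r^-=0$. Put $n=ml(x-y)$, and choose general maps
$g_1,\ldots,g_n:P\ra P_0$. Together with $U$ these form a presentation
$V:P_1\oplus P^n\ra P_0$, of weight $ml\th_y-nr=(ml/q)\th$.

For each $(X,[f])\in S'$, the equation $f\circ g_j=0$ is a nontrivial linear
condition on $g_j$. Choose $m$ so that $n>\dim S'$. Then no point of $S'$
satisfies all $n$ conditions, which means that $\hom(V,X)=0$ for all
$X\in S$.
\end{proof}

Given $R$, take $k$ as in Lemma \ref{unif} and a very general
$V\in\Pres(k\th)$. As $\om(x)>0$, equation \eqref{eqh} gives
$h_{M_V}(\th)>0$. So the Harder--Narasimhan factor $Y$ of $M_V$ of least
slope has $\mu(Y)<x$. By the lemma, a stable quotient of $Y$ of slope
$\mu(Y)$ has $r>R$.

By Proposition \ref{div}, $[Y]/k$ is a dimension vector of size at most
$r(P_\th^+)$. So $\mu(Y)$ lies in a finite set independent of $R$. Some
value $x'$ occurs for arbitrarily large $R$, which completes the proof.

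\subsection{Proof of Theorem \ref{star}}

Work in the heart $\B$ attached to the given slope.

\begin{lem}
Let $F$ be critical and $T$ a point, and put $u=\hom(F,T)$ and
$v=\ext^1(T,F)$. If\/ $|u-v|\ge3$ then there is a star.
\label{uv}
\end{lem}

\begin{proof}
Suppose $u\ge v+3$. For $[f]\in\mathbb P\Hom(F,T)$ let $F_f=\ker f$. These
are critical objects of one class. The sequence $0\ra F_f\ra F\ra T\ra0$
gives $\hom(F_f,F)\le v+1$ and $\hom(F_f,T)\ge u-1$. For any $f,f'$, the
exact sequence
\[
\Hom(F_f,F)\ra\Hom(F_f,T)\ra\Ext^1(F_f,F_{f'})
\]
then shows that $\ext^1(F_f,F_{f'})\ge u-v-2>0$.

Fix one of these objects $G$. If $F_f\cong G$, then $f\circ\iota=0$ for some
$[\iota]\in\mathbb P\Hom(G,F)$. Each $[\iota]$ allows at most one $[f]$,
since the cokernel of $\iota$ is a torsion object of class $[T]$. So such
$[f]$ lie in a subvariety of dimension at most $v<u-1$. Hence the $F_f$ fall
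into infinitely many isomorphism classes. By Lemma \ref{crit}(a), after a
common shift they give a star.

Suppose $v\ge u+3$. For $[\xi]\in\mathbb P\Ext^1(T,F)$, the extension
$F^\xi$ is critical, with $\hom(F,F^\xi)\le u+1$ and
$\ext^1(T,F^\xi)\ge v-1$. The exact sequence
\[
\Hom(F,F^{\xi'})\ra\Ext^1(T,F^{\xi'})\ra\Ext^1(F^\xi,F^{\xi'})
\]
gives $\ext^1(F^\xi,F^{\xi'})>0$. If $F^\xi\cong G$, then $\iota_*\xi=0$ for
some $[\iota]\in\mathbb P\Hom(F,G)$. The kernel of $\iota_*$ is
$\Hom(T,\operatorname{coker}\iota)$, which has dimension at most one. So
such $[\xi]$ lie in a subvariety of dimension at most $u<v-1$, and again we
obtain a star.
\end{proof}

Suppose there is no star, so that $|u-v|\le2$ for all $F,T$ as in the lemma.
There are points of arbitrarily large dimension. By Lemma \ref{crit}(c),
there are therefore a critical object $F$ and points $T_j$ with
$r(T_j)\ra\infty$ and $\hom(F,T_j)\ra\infty$. Then also
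$\ext^1(T_j,F)\ra\infty$.

Choose one of these points, $T_0$, with
$\ext^1(T_0,F)\ge\ext^1(F,F)+5$. Let $F'$ be the kernel of a nonzero map
$F\ra T_0$. The exact sequence
\[
0\ra\Hom(F,F)\ra\Hom(F',F)\ra\Ext^1(T_0,F)\ra\Ext^1(F,F)
\]
gives $\hom(F',F)\ge6$.

Next choose a point $T$ with $r(T)>r(T_0)$ and $\hom(F,T)>0$. Since
$\Hom(T,T_0)=0$, the map $\Ext^1(T,F')\ra\Ext^1(T,F)$ is injective. Hence
\begin{equation}
\hom(F',T)\le\ext^1(T,F')+2\le\ext^1(T,F)+2\le\hom(F,T)+4.
\label{eqfour}
\end{equation}

On the other hand, composition
\[
\Hom(F',F)\times\Hom(F,T)\longrightarrow\Hom(F',T)
\]
has no zero divisors. For a nonzero map $F'\ra F$ has as cokernel a torsion
object of class $[T_0]$, which is too small to have $T$ as a quotient. A
bilinear map $\C^m\times\C^n\ra\C^l$ without zero divisors, with $m,n\ge1$,
has $l\ge m+n-1$, since its kernel misses the Segre variety. Thus
$\hom(F',T)\ge\hom(F,T)+5$. This contradicts \eqref{eqfour}, and proves the
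theorem.

\subsection{Proof of Theorem \ref{expo}}

Let $T,T_1,T_2,\ldots$ be a star, and work in the heart $\B$ attached to
$\mu(T)$. By Lemma \ref{crit}(c), after passing to a subsequence there is a
critical object $F$ with a nonzero map to every $T_i$.

Given $m$, put $n=2m+\ext^1(F,T)$. The map $F\ra T_1\oplus\cdots\oplus T_n$
is surjective, as the $T_i$ are distinct simple objects. Its kernel $G$ is
critical. The exact sequence
\[
\Hom(G,T)\ra\textstyle\bigoplus_{i=1}^n\Ext^1(T_i,T)\ra\Ext^1(F,T)
\]
shows that $\Hom(G,T)$ has a subspace $H$ of dimension $2m$. For large $m$
we have $r(G)<0$, so $Y=G[1]$ is a module and $H\subseteq\Ext^1(Y,T)$.

Each $W$ in the Grassmannian $\Gr=\Gr(m,H)$ defines an extension of modules
\begin{equation}
0\ra T\otimes W^*\ra X_W\ra Y\ra0.
\label{eqXW}
\end{equation}
The map $G\ra T\otimes W^*$ is surjective in $\B$, because $T$ is simple,
and its kernel is $X_W[-1]$. So $X_W$ is stable by Lemma \ref{crit}. The
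$X_W$ form an algebraic family $\mathcal X$ over $\Gr$, and so define a
morphism $f:\Gr\ra\Mst^\al$, where $r(\al)=(m+n)\,r(T)-r(F)=O(m)$.

Let $N$ be the rank of the vector bundle $\mathcal X$. Its
$\mathrm{PGL}_N$-bundle is pulled back from $\Mst^\al$. So the class
$\ch(\mathcal X)\exp(-c_1(\mathcal X)/N)$ lies in the graded subring
\[
I=f^*H^{\rm even}(\Mst^\al;\Q)\subseteq H^*(\Gr;\Q).
\]
By \eqref{eqXW}, $\ch(\mathcal X)=\dim T\cdot\ch(\mathcal W^*)+\dim Y$,
where $\mathcal W$ is the tautological bundle. The components of
$\ch(\mathcal W^*)$ generate $H^*(\Gr;\Q)$. Hence this ring is generated by
$I$ and $c_1(\mathcal X)$. As $\dim\Gr=m^2$, we obtain
\[
\dim I\ge\frac{1}{m^2+1}\binom{2m}{m}.
\]

Now $b(r(\al))\ge\dim I-1$ and $r(\al)=O(m)$, which gives the exponential
bound. For fixed $d$, the dimension of $H^{\le2d}(\Gr;\Q)$ is bounded
independently of $m$. So for large $m$ the ring $I$ is nonzero in some
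degree greater than $2d$, and therefore $\dim\Mst^\al>d$. This completes the
proof.

\section{Proofs of the results of \S\ref{s1}}
\label{s6}

\subsection{Proof of Theorem \ref{main}}

The three cases exclude one another, since every open interval contains
rationals of unbounded length.

Suppose $\om$ is not identically zero. Being continuous, it is positive on
an open interval. Theorems \ref{large}, \ref{star} and \ref{expo} then give
(III).

Suppose $\om$ is identically zero. By Theorem \ref{curves}(a), all
$\Mst^\al$ have dimension at most one, and there are at most $C$ curves of
each slope. A stable module with $r\le R$ has slope $p/q$ with $q\le R$ in a
fixed bounded interval. So $\gamma(R)=O(R^2)$.

Assume first that the elements of $\Sigma$ have length at most $s$. The
denominator of $[a_0;a_1,\ldots,a_j]$ is at least $a_1\cdots a_j$. For
$j\le s$, there are $O(R(\log R)^s)$ tuples of $j$ positive integers with
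product at most $R$. This bounds the number of slopes, and hence
$\gamma(R)$, giving (I).

Otherwise, Theorem \ref{cf} gives an interval on which \eqref{eqarea} holds.
By Theorem \ref{curves}, each $p/q$ in its interior is the slope of a curve
of stable modules with $r\le Cq$. For large $R$, the number of reduced
fractions in this interval with $q\le R/C$ is at least a positive multiple
of $R^2$. This gives (II).

\subsection{Proof of Corollary \ref{maincor}}

If every rational number is a slope there is nothing to prove. Otherwise,
act on the stability condition by a lift of an element of
$\mathrm{SL}(2,\Z)$ which takes a missing slope to $\infty$. This changes
the lengths of rational numbers by a bounded amount. Now
$r=\operatorname{Im}Z$ is a positive integer on every nonzero object of the
heart $\A$. So $\A$ has finite length.

By Bondal and Van den Bergh \cite{BoVB}, $D^b(\coh(P))$ has a strong
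generator $G$. That is, for some fixed $n$, every object is a summand of an
$n$-fold extension of finite sums of shifts of $G$. Take cohomology with
respect to $\A$. It follows that every simple object of $\A$ is a
composition factor of a cohomology object of $G$, and that the Loewy lengths
of objects of $\A$ are bounded.

Thus $\A$ is a length category with finitely many simple objects, bounded
Loewy length, and finite-dimensional $\Hom$ and $\Ext^1$ groups. Such a
category has a projective generator \cite{Gabr}, so $\A\simeq\modA$ for a
finite-dimensional algebra $A$. Theorem \ref{main} with
$c=-\operatorname{Re}Z$ gives the result.

\section{Questions for further research}
\label{s7}

The model for case (II) is an elliptic curve, but its category of coherent
sheaves is not of the form $\modA$.

\begin{quest}
Does case {\rm(II)} occur for some finite-dimensional algebra?
\end{quest}

If not, the gap in Theorem \ref{main} widens, and $b(R)$ is either
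$O(R(\log R)^s)$ or at least exponential. To exclude (II) one would need to
compare the stable modules on the two sides of a rational slope.

Theorem \ref{curves} bounds the analogues of cylinders. The analogues of
saddle connections are the isolated points of the $\Mst^\al$.

\begin{quest}
In cases {\rm(I)} and {\rm(II)}, is the number of isolated stable modules of
each slope bounded?
\end{quest}

Integrality of $c,r$ is essential in \eqref{eqfarey}. In Theorem \ref{main}
it corresponds to a flat surface being square-tiled, while the theorems of
Masur and Aulicino need no such hypothesis.

\begin{quest}
Is $b(R)$ either $O(R^2)$ or at least exponential for every real slope
function?
\end{quest}

\end{document}
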